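\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\N{\mathbb{N}}
\def\T{\mathbb{T}}\def\K{\mathbb{K}}
\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cX{\mathcal{X}}
\def\ep{\varepsilon}\def\om{\omega}\def\Om{\Omega}\def\De{\Delta}
\def\la{\lambda}\def\ga{\gamma}\def\ot{\otimes}
\def\sgn{\operatorname{sgn}}\def\Id{\operatorname{Id}}
\def\sa{\mathsf{a}}\def\sB{\mathsf{b}}\def\sC{\mathsf{c}}
\def\su{\mathsf{u}}\def\sv{\mathsf{v}}\def\sz{\mathsf{z}}

\begin{document}
\title[The unitary dual]{The unitary dual and the dual C$^*$-algebras for the quantum group analogue of the normalizer of $SU(1,1)$ in $SL(2,\C)$}
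\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenevelt, Koelink and Kustermans decomposed the left regular corepresentation of the quantum group analogue of the normalizer of $SU(1,1)$ in $SL(2,\C)$. We pass from the regular corepresentation to all unitary corepresentations. We classify the irreducible ones up to equivalence, with no admissibility or domain assumption, and we determine the universal and the reduced dual C$^*$-algebra as explicit algebras of functions with values in the compact operators. It follows that the quantum group is of type I. We also obtain the Fell topology and the $K$-theory, and we show that the quotient map from the universal to the reduced algebra is a $KK$-equivalence.
\end{abstract}

\maketitle

\section*{Preamble}

Section \ref{sec:group} lists the published results that are used. The new results are stated in Sections \ref{sec:dual} and \ref{sec:cstar}, which can be read without the rest. Their proofs fill Sections \ref{sec:conv}--\ref{sec:pfcstar}. The estimates on basic hypergeometric functions are kept in the appendix.

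\section{Introduction}

Woronowicz \cite{Wo} showed that the Hopf $*$-algebra of quantum $SU(1,1)$ does not give a locally compact quantum group. Following work of Korogodsky and Woronowicz, Koelink and Kustermans \cite{KK} constructed a locally compact quantum group $(M,\De)$ which deforms the normalizer of $SU(1,1)$ in $SL(2,\C)$. A second construction is due to De Commer \cite{DC}. The example has recently been applied to the double-scaled SYK model \cite{SI}.

The closest earlier work is the paper \cite{GKK} of Groenevelt, Koelink and Kustermans. They found generators for the dual von Neumann algebra, decomposed the regular corepresentation into principal and discrete series, and sketched a complementary series. Caspers and Koelink \cite{CK} checked that the dual von Neumann algebra is of type I and studied the Duflo--Moore operators. Caspers developed spherical analysis for this example \cite{Ca1}, and proved coamenability, weak amenability and the Haagerup property \cite{Ca2}. These papers do not determine all irreducible unitary corepresentations, and we know of no other paper that does. Such classifications exist for other deformations, for instance for the quantum Lorentz group \cite{Pu} and for the coideal version of quantum $SL(2,\R)$ \cite{DCDT}.

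The admissible $*$-representations of $U_q(\mathfrak{su}(1,1))$ are known \cite{BK}, but they do not settle the question. The enveloping algebra does not generate the dual quantum group, and its generators act by unbounded operators whose domains matter. Moreover, as we shall see, most of its strange series does not occur in any unitary corepresentation.

In this paper we solve the classification problem completely (Theorem \ref{thm:dual}) and identify the two dual C$^*$-algebras (Theorem \ref{thm:cstar}). Thus every unitary corepresentation on a separable Hilbert space, and not only the regular one, has a unique decomposition in terms of an explicit list. We also compute the $K$-theory (Theorem \ref{thm:K}). The introduction of \cite{GKK} asks for a $K$-theoretic approach to the discrete series; for an earlier discussion of $K$-theory see \cite{Di}. Tensor product decompositions are not treated here.

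We work in the convolution algebra $M_*$, since an identity there holds in every corepresentation. This algebra is graded by two weights and two signs, and its diagonal parts are commutative. A diagonal character has to be non-negative on $\om^*\om$ for all homogeneous $\om$. We take this principle from the theory of graded $*$-algebras of Savchuk and Schm\"udgen \cite{SS}; see also Meyer \cite{Me}. The grading of the bi-invariant part was used in \cite{Ca1}. The main new step is to compute $\om^*\om$ as a quotient of two spectral densities from \cite{GKK}. This quotient is an explicit infinite product, and its sign determines the unitary dual.

\section{The quantum group analogue of the normalizer of $SU(1,1)$}\label{sec:group}

We fix $0<q<1$, put $\N=\{1,2,\dots\}$, and use the $q$-notation of \cite{GR}. Numbered references to \cite{GKK} are to its arXiv version.

\subsection{Corepresentations}
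Let $(M,\De)$ be a von Neumann algebraic quantum group \cite{KV}, with GNS-space $\cK$, GNS-map $\Lambda$, multiplicative unitary $W$, antipode $S$ and dual $\hat M$. The predual $M_*$ is a Banach algebra for $\om\om'=(\om\ot\om')\De$, and $\la(\om)=(\om\ot\Id)(W)$ is an injective homomorphism into $\hat M$. Let $M_*^\sharp$ consist of those $\om$ for which $\la(\om)^*=\la(\om^*)$ for some $\om^*\in M_*$. Then $\om^*(x)=\overline{\om(S(x)^*)}$ for $x\in D(S)$, and $M_*^\sharp$ is a Banach $*$-algebra with norm $\max(\|\om\|,\|\om^*\|)$.

The universal dual C$^*$-algebra $A_u$ is the enveloping C$^*$-algebra of $M_*^\sharp$. By \cite{Ku}, the formula $\pi_U(\om)=(\om\ot\Id)(U)$ identifies unitary corepresentations $U$ with non-degenerate representations of $A_u$, and it preserves intertwiners. We regard $M_*$ as a dense subalgebra of $A_u$; the inclusion is contractive. The reduced algebra is $A_r=\la(A_u)$. We call $U$ \emph{tempered} if $\pi_U$ factors through $A_r$.

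The GNS-map $\hat\Lambda$ of the dual Haar weight is injective and left $\hat M$-linear. If a vector $\xi(\om)$ satisfies $\om(x^*)=\langle\xi(\om),\Lambda(x)\rangle$ for all $x\in D(\Lambda)$, then $\hat\Lambda(\la(\om))=\xi(\om)$.

\subsection{The example}
Put $I_q=-q^\N\cup q^\Z$, $\chi(t)=\log_q|t|$, $\kappa(t)=\sgn(t)t^2$ and $\varsigma(p,t)=\sgn(p)^{\chi(p)}\sgn(t)^{\chi(t)}$. From now on $M=L^\infty(\T)\ot B(\ell^2(I_q))$ is the quantum group of \cite{KK}.

For $m\in\Z$ and $p,t\in I_q$, let $\Phi(m,p,t)$ be the tensor product of the function $\zeta^m$ on $\T$ with the $(p,t)$ matrix unit. The vectors $f_{mpt}=|t|\Lambda(\Phi(m,p,t))$ form an orthonormal basis of $\cK$. Their linear span is $\cK_0$. By \cite[\S4]{KK}, see also \cite[(7.10)]{GKK},
\begin{equation}\label{eq:W}
W^*(f_{lty}\ot f_{muv})=\sum_{p,t'}\Bigl|\frac v{t'}\Bigr|\,a_v(t,t')\,a_u(p,p')\,f_{l+m-n',p,y}\ot f_{n'p't'}.
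\end{equation}
Here $n'=\chi(tu/vp)$ and $p'=\sgn(uv)q^mpt'/t$, the sum is over $p,t'\in I_q$ with $p'\in I_q$, and the real functions $a_u$ are recalled in the appendix. Furthermore
\begin{equation}\label{eq:S}
S(\Phi(m,p,t))=(-q)^m\varsigma(p,t)\,\Phi(m,t,p),
\end{equation}
and the self-adjoint unitary $e=\sum_p\sgn(p)\Phi(0,p,p)$ satisfies $\De(e)=e\ot e$.

Define $\om_{mpt}\in M_*$ by $\om_{mpt}(x)=\langle xf_{m,p,1},f_{0,t,1}\rangle$. These functionals have norm one and are dual to the elements $\Phi(m,p,t)^*$. Hence
\[
\xi(\om_{mpt})=|t|\,f_{mpt}.
\]
Their span $\cF$ is dense in $M_*$. In the notation of \cite{GKK} we have $\la(\om_{mpt})=Q(t,p,m)^*$.

The \emph{type} of $\om_{mpt}$, and of $f_{mpt}$, is $\ga=(r,s,\ep,\eta)$, where
\[
r=\chi(p/t)-m,\qquad s=\chi(p/t)+m,\qquad \ep=\sgn(t),\qquad\eta=\sgn(p).
\]
Note that $r\equiv s \bmod 2$. We write $\cF_\ga=\cF^{\ep\eta}_{r,s}$ for the span of the functionals of type $\ga$, and $\cK_\ga=\cK^{\ep\eta}_{r,s}$ for the closure of $\xi(\cF_\ga)$. The latter is the space $\cK(q^s,\frac12(r-s),\ep,\eta)$ of \cite{GKK}. If $(\ep,\eta)\ne(+,+)$, the basis of $\cF_\ga$ is indexed by a half-line, and we call its member with maximal $|p|$ the \emph{ground element}. The diagonal part $\cF^{++}_{k,k}$ has the basis
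\[
h^k_n=\om_{0,q^{n+k},q^n},\qquad n\in\Z .
\]

\subsection{The Casimir operator}
With $\alpha(p,t)=\sqrt{(1+\kappa(p))(1+\kappa(t))}$, define $\Om_0\colon\cF_\ga\to\cF_\ga$ by
\begin{equation}\label{eq:Om0}
\begin{split}
2\Om_0\om_{mpt}={}&-\ep\eta\, q^{-1}\alpha(p,t)\,\om_{m,qp,qt}+(q^{m-1}p|t|+q^{-m-1}t|p|)\,\om_{mpt}\\
&-\ep\eta\, q\,\alpha(p/q,t/q)\,\om_{m,p/q,t/q}.
\end{split}
\end{equation}
Under $\xi$ this is the action \cite[(4.8)]{GKK} of the Casimir element on $\cK_0$.

We use the following notation throughout. Put $x_j=\frac12(q^j+q^{-j})$ for $j\in\Z$, and let $J_s=\{j\geq0\mid j\not\equiv s\bmod2\}$. Let $\beta_s=x_1$ for even $s$ and $\beta_s=x_0=1$ for odd $s$. Define
\begin{equation}\label{eq:X}
X_s=[-\beta_s,\beta_s]\cup\{x_j\mid j\in J_s\}\cup\{-x_j\mid j\in J_s,\ j<|s|\}.
\end{equation}
Let $X_s^{\rm red}$ be given by the same formula with $[-1,1]$ in place of $[-\beta_s,\beta_s]$. Finally put
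\[
H_s(x)=\prod_{j=s+1,\,s+3,\dots}2q^j(x_j-x),\qquad \Theta_s=H_sH_{-s}.
\]
Thus $H_s(\cos\theta)=(q^{1+s}e^{i\theta},q^{1+s}e^{-i\theta};q^2)_\infty$. We write $\doteq$ for equality up to a positive constant. Since $x_{-j}=x_j$, we have $\Theta_{s+2}\doteq\Theta_s$.

\begin{thm}[{\cite[Thm.~4.6, \S8.3]{GKK}}]\label{thm:GKK}
There is a self-adjoint operator $\Om$, affiliated to $\hat M$ and reduced by every $\cK_\ga$, such that $\Om\xi(\om)=\xi(\Om_0\om)$ for $\om\in\cF$. Its spectrum on $\cK^{++}_{k,k}$ is $X_k^{\rm red}$.

For each type $\ga$ there is a linear map $\om\mapsto g_\om$ from $\cF_\ga$ to a space of entire functions without common zero such that
\begin{equation}\label{eq:spec}
\langle f(\Om)\xi(\om),\xi(\om')\rangle=\int_0^\pi\Bigl(\frac{f\,g_\om\,\overline{g_{\om'}}}{N_\ga}\Bigr)(\cos\theta)\,(e^{2i\theta},e^{-2i\theta};q^2)_\infty\,d\theta
\end{equation}
for all bounded Borel functions $f$ vanishing outside $(-1,1)$. Here
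\begin{align*}
N^{++}_{r,s}(x)&=H_{\max(r,s)}(-x)H_{-\min(r,s)}(-x)\Theta_s(x),& N^{+-}_{r,s}(x)&=H_{-s}(x)H_{-r}(-x),\\
N^{--}_{r,s}(x)&=H_{\pm r}(-x)H_{\pm s}(-x)\ \text{ if }\pm(r+s)\ge0,& N^{-+}_{r,s}(x)&=H_{s}(x)H_{r}(-x).
\end{align*}
For a ground element, $g_\om$ is a non-zero constant. Also $g_{h_n^k}=c_k\phi^k_n$, where $c_k\neq0$ is a constant and $\phi^k_n$ is the little $q$-Jacobi function \eqref{eq:phi}.
\end{thm}

The translation from the notation of \cite[App.~B.4, B.5]{GKK} is as follows, all in base $q^2$. For the signs $+-$, $-+$ and $--$ one has Al-Salam--Chihara polynomials with parameters $(q^{1-s},-q^{1-r})$, $(q^{1+s},-q^{1+r})$ and $(-q^{1\pm s},-q^{1\pm r})$ respectively. For $++$ and $r\le s$ one has little $q$-Jacobi functions of $-x$ with $(c,d,z)=(q^{2+s-r},q^{1-r},-q^2)$. For $r\geq s$ the roles of $r$ and $s$ are interchanged. Constants have been absorbed into $g_\om$.

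\section{The unitary dual}\label{sec:dual}

The first result provides weights and a self-adjoint Casimir operator in every unitary corepresentation.

\begin{prop}\label{prop:diag}
The closed span $C_k$ of $\{h^k_n\mid n\in\Z\}$ in $A_u$ is a commutative C$^*$-algebra, and $h^k_n\mapsto\phi^k_n|_{X_k}$ extends to an isomorphism $C_k\cong C_0(X_k)$. The algebras $C_k$ are mutually orthogonal, and their sum contains an approximate unit of $A_u$.
\end{prop}

So the space of a unitary corepresentation $U$ splits as $\cL=\bigoplus_{s\in\Z}\cL_s$, where $\cL_s$ is the closed span of $\pi_U(C_s)\cL$. We call $\cL_s$ the space of \emph{weight} $s$. The coordinate function on $X_s$ defines a self-adjoint operator $\Om_U$ on each $\cL_s$. For $U=W$ this is the operator $\Om$, and the generator $K$ of \cite{GKK} acts on $\cL_s$ as $q^{s/2}$.

\begin{thm}\label{thm:dual}
Every irreducible unitary corepresentation of $(M,\De)$ is equivalent to exactly one entry of the following table, and every entry exists. The last column lists the eigenvalues of $\Om_U$ on $\cL_s$ with multiplicity.
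\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
&parameters&weights&eigenvalues\\ \hline
$U^\delta_y$&$\delta=\pm$, $0<y<x_1$&$s$ even&$y,\,-y$\\
$U^{\delta,\delta'}_0$&$\delta,\delta'=\pm$&$s$ even&$0$\\
$V_y$&$-1<y<1$&$s$ odd&$y,\,-y$\\
$D_j$&$j=0,1,2,\dots$&$s\not\equiv j\bmod 2$&$x_j$, and also $-x_j$ if $|s|>j$\\
$1$, $e$&&$s=0$&$-x_1$
\end{tabular}
\end{center}
The non-tempered entries are precisely $1$, $e$, and $U_y^\pm$ with $1<y<x_1$.
\end{thm}

The corepresentations are constructed in Section \ref{sec:pfdual}. The label $\delta$ is the sign of the operator $\pi_U(\om_{0,-q,-q})$ on $\cL_0$.

\begin{remark}
Comparing eigenvalues locates the corepresentations of \cite[\S5]{GKK} in the table. All discrete series $W_{p,x}$ with $|x|=x_j$ are copies of $D_j$, $j\geq1$. The principal series account for the remaining tempered entries. The entries $U^\pm_y$ with $1<y<x_1$ form the complementary series; our proof of their existence does not rely on the sketch in \cite[\S10.3]{GKK}.

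Unlike in the classical case, every irreducible corepresentation contains a vector of weight $0$ or $1$. The strange series of $U_q(\mathfrak{su}(1,1))$ realizes every Casimir value $x>1$, but beyond $\beta_s$ only the values $x_j$, $j\in J_s$, occur in corepresentations.
\end{remark}

\section{The dual C$^*$-algebras}\label{sec:cstar}

Let $\K$ be the algebra of compact operators on $\ell^2(\N)$. Fix a projection $Q$ of infinite rank and corank, and a projection $R$ of rank one. Define
\begin{align*}
\cD&=\{f\in C([0,1],\K)\mid [f(0),Q]=0\},\\
\cE&=\bigl\{(f_+,f_-)\in C([0,x_1],\K)^2\bigm| [f_\pm(0),Q]=0,\ [f_\pm(x_1),R]=0,\\
&\hspace{5.5cm}(1-R)f_+(x_1)=(1-R)f_-(x_1)\bigr\}.
\end{align*}

\begin{thm}\label{thm:cstar}
There are isomorphisms, with $c_0$-direct sums,
\[
A_u\cong\cE\oplus C(\T,\K)\oplus\bigoplus_{j\ge2}\K,\qquad
A_r\cong\cD\oplus\cD\oplus C(\T,\K)\oplus\bigoplus_{j\ge1}\K .
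\]
Evaluation of $f_\pm$ at $y\in(0,x_1)$ gives $U^\pm_y$, and evaluation at $0$ gives $U_0^{\pm,+}\oplus U_0^{\pm,-}$. At $x_1$, the function $f_+$ gives $D_1\oplus1$ and $f_-$ gives $D_1\oplus e$. The circle consists of $D_0$ and the $V_y$. The $j$-th copy of $\K$ corresponds to $D_j$. The map $\la\colon A_u\to A_r$ restricts $f_\pm$ to $[0,1]$, retains $(1-R)f_\pm(x_1)$, and is the identity on the other summands.
\end{thm}

The Fell topology can be read off from this description. For instance, the $D_j$ with $j\ge2$ are the only isolated points of the unitary dual. The point $D_1$ is isolated in the tempered dual, but it is a limit of both complementary series. The odd principal series closes up into a circle. The general theory of type I algebras \cite[\S8.6]{Dix} gives the following.

\begin{cor}
The C$^*$-algebra $A_u$ is liminal, and so it is of type I. Every unitary corepresentation on a separable Hilbert space is a direct integral of multiples of the corepresentations in Theorem \ref{thm:dual}. The measure class and the multiplicity function form a complete invariant for unitary equivalence.
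\end{cor}

\begin{thm}\label{thm:K}
The map $\la\colon A_u\to A_r$ is a $KK$-equivalence. We have $K_1(A_r)\cong\Z$. The four corepresentations $U_0^{\delta,\delta'}$ and the $D_j$, $j\geq0$, induce an isomorphism
\[
K_0(A_r)\cong\Z^4\oplus\bigoplus_{j\ge0}\Z .
\]
\end{thm}

\section*{Proofs}

\section{The convolution algebra}\label{sec:conv}

\begin{lemma}\label{lem:conv}
Let $\om_{mpt}$ have type $(r,s,\ep,\eta)$, and let $\om_{m'p't'}$ have type $(r',s',\ep',\eta')$.
\begin{enumerate}
\item[(i)] The product $\om_{mpt}\,\om_{m'p't'}$ is zero if $s\ne r'$. If $s=r'$, then
\begin{equation}\label{eq:prod}
\om_{mpt}\,\om_{m'p't'}=\sum_{\substack{u,v\in I_q\\ \chi(u/v)=\chi(p/t)+m'}}a_u(p,p')\,a_v(t,t')\,\om_{m+m',u,v}.
\end{equation}
The series converges absolutely, and its terms have type $(r,s',\ep\ep',\eta\eta')$.
\item[(ii)] We have $\om_{mpt}^*=(-q)^m\varsigma(p,t)\,\om_{-m,p,t}$, and $\cF$ is dense in the Banach $*$-algebra $M_*^\sharp$.
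\item[(iii)] As $n\to-\infty$, both $\om_{mpt}h^s_n$ and $h^r_n\om_{mpt}$ converge to $\om_{mpt}$ in $M_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Combine \eqref{eq:W} with the defining relation
\[
W^*(\Lambda(x)\ot\Lambda(y))=(\Lambda\ot\Lambda)(\De(y)(x\ot1)).
\]
It follows that the coefficient of $\Phi(m,p,t)\ot\Phi(m',p',t')$ in $\De(\Phi(l,u,v))$ is $a_u(p,p')a_v(t,t')$ when
\[
l=m+m',\qquad\chi(u/v)=\chi(p/t)+m',\qquad \chi(p'/t')=\chi(p/t)+l,
\]
and zero otherwise. Given the first condition, the last one says that $s=r'$. The coefficients are real, so \eqref{eq:prod} follows by duality. The signs of $u$ and $v$ are fixed by the support of $a_u$ and $a_v$. Absolute convergence then follows from \eqref{eq:orth} and the Cauchy--Schwarz inequality.

(ii) The formula is \cite[Lemma 9.6]{GKK}. For $\om\in M_*$ put $c_\om(m,p,t)=\om(\Phi(m,p,t)^*)$ and
\[
T_N\om=\sum_{|m|,\,|\chi(p)|,\,|\chi(t)|<N}\Bigl(1-\frac{|m|}N\Bigr)c_\om(m,p,t)\,\om_{mpt}.
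\]
This is a Fej\'er mean followed by a finite rank compression, so $T_N\om\to\om$ in $M_*$. For $\om\in M_*^\sharp$, equation \eqref{eq:S} gives
\[
c_{\om^*}(-m,p,t)=(-q)^m\varsigma(p,t)\overline{c_\om(m,p,t)}.
\]
Hence $(T_N\om)^*=T_N(\om^*)\to\om^*$.

(iii) By \eqref{eq:orth} and Lemma \ref{lem:a}(i), the unit vector $u\mapsto a_u(p,y)$ tends to $\delta_p$ in $\ell^2(I_q)$ as $y\to\infty$. The first limit follows from \eqref{eq:prod} and the Cauchy--Schwarz inequality. The second follows in the same way, using \eqref{eq:sym}.
\end{proof}

Part (iii) is a form of the coamenability proved in \cite{Ca2}. The support conditions in (i) differ from those printed in \cite[Prop.~4.10]{GKK}, which would make the square of the non-zero self-adjoint operator $Q(1,q,0)$ vanish. We do not use that proposition.

We shall twice use the following observation. Let $T$ be self-adjoint, with spectral projections $E_N$ for $[-N,N]$, and let $B,B'$ be bounded. Since $T$ is closed,
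\begin{equation}\label{eq:closed}
TE_NB=E_NB'\ \text{ for all }N\quad\Longrightarrow\quad TB=B'\ \text{ on the whole space.}
\end{equation}

\begin{lemma}\label{lem:mult}
For $\om\in\cF^{\ep\eta}_{r,s}$ and $\om'\in\cF$ we have
\[
(\Om_0\om)^*=\ep\eta\,\Om_0(\om^*),\qquad \Om\la(\om)=\la(\Om_0\om),\qquad(\Om_0\om)\om'=\ep\eta\,\om(\Om_0\om').
\]
\end{lemma}

\begin{proof}
Changing $m$ into $-m$ multiplies the middle coefficient of \eqref{eq:Om0} by $\ep\eta$. Also $\varsigma(qp,qt)=\ep\eta\,\varsigma(p,t)$. This gives the first identity.

The operators $E_N$ and $\Om E_N$ belong to $\hat M$, and $\hat\Lambda$ takes the same value on $\Om E_N\la(\om)$ and $E_N\la(\Om_0\om)$. So these two operators agree, and \eqref{eq:closed} gives the second identity.

Apply the second identity to $\om^*$ and take adjoints. This gives $\la(\om)\Om\subseteq\ep\eta\,\la(\Om_0\om)$. Multiplying on the right by $\la(\om')$ and using the injectivity of $\la$, we obtain the third identity.
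\end{proof}

\section{The Casimir operator in an arbitrary corepresentation}\label{sec:casimir}

\subsection{The diagonal subalgebras}
By Lemma \ref{lem:conv} and \eqref{eq:sym}, the $h^k_n$ with fixed $k$ are commuting self-adjoint contractions. Their closed spans $C_k$ are mutually orthogonal C$^*$-subalgebras. Moreover, as $n\to-\infty$, the element $h^k_n$ converges strictly to a projection $P_k$ in the multiplier algebra of $A_u$. We have $\sum_kP_k=1$ strictly, and $P_rA_uP_s$ is the closed span of the four spaces $\cF^{\ep\eta}_{r,s}$.

\begin{lemma}\label{lem:char}
There is a subset $Y_k\subset\R$, with the relative topology, such that $h^k_n\mapsto\phi^k_n|_{Y_k}$ extends to an isomorphism $C_k\cong C_0(Y_k)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a character of $C_k$. Choose $h=h^k_l$ with $\psi(h)\neq0$, and put $x=\psi(\Om_0h)/\psi(h)\in\R$. By Lemma \ref{lem:mult} we have $\psi(\Om_0h^k_n)=x\,\psi(h^k_n)$ for all $n$. So the sequence $\psi(h^k_n)$ solves \eqref{eq:rec}. It tends to $1$ as $n\to-\infty$, by Lemma \ref{lem:conv}(iii). Hence $\psi(h^k_n)=\phi^k_n(x)$ by Lemma \ref{lem:phi}(i).

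The map $\psi\mapsto x$ is therefore injective. It is continuous by its definition. Its inverse is continuous because the $\phi^k_n$ are continuous.
\end{proof}

Let $\pi$ be a non-degenerate representation of $A_u$. The coordinate functions on the $Y_k$ define a self-adjoint operator $\Om_\pi$ with $\pi(h^k_n)=\phi^k_n(\Om_\pi)\pi(P_k)$.

\begin{lemma}\label{lem:cov}
For $\om\in\cF^{\ep\eta}_{r,s}$ and a bounded Borel function $f$ we have
\begin{equation}\label{eq:cov}
\Om_\pi\pi(\om)=\pi(\Om_0\om),\qquad\pi(\om)f(\Om_\pi)=f(\ep\eta\,\Om_\pi)\pi(\om).
\end{equation}
For the regular representation, $\Om_\la=\Om$. The range of $\la(P_k)$ is $\bigoplus_{s,\ep,\eta}\cK^{\ep\eta}_{k,s}$, and the spectrum of $\Om$ on it is $X^{\rm red}_k$.
\end{lemma}

\begin{proof}
Let $E_N$ be the spectral projection of $\Om_\pi$ for $[-N,N]$. Apply $E_N\pi$ to the identity $(\Om_0h^r_n)\om=h^r_n(\Om_0\om)$. This gives
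\[
\phi^r_n(\Om_\pi)\,\Om_\pi E_N\pi(\om)=\phi^r_n(\Om_\pi)\,E_N\pi(\Om_0\om).
\]
As $n\to-\infty$ we have $\phi^r_n\to1$ uniformly on $[-N,N]$. So \eqref{eq:closed} gives the first identity. Taking adjoints in the identity for $\om^*$ gives $\pi(\om)\Om_\pi\subseteq\ep\eta\,\Om_\pi\pi(\om)$, and the second identity follows.

By Lemma \ref{lem:mult}, $\Om$ and $\Om_\la$ agree on the range of every $\la(h^k_n)$. For $n\ll0$ this range contains $E_N\la(P_k)\cK$. So $\Om$ agrees with $\Om_\la$ on a core of $\Om_\la$, and the two self-adjoint operators are equal.

The range of $\la(P_k)$ is found from $\la(P_k)\xi(\om)=\xi(P_k\om)$. Finally, suppose that $f(\Om)$ vanishes on $\cK^{++}_{k,k}$. Then $f(\Om)\la(h^k_n)=0$ for all $n$, because $\hat\Lambda$ is injective, and so $f(\Om)\la(P_k)=0$. The statement on the spectrum now follows from Theorem \ref{thm:GKK}.
\end{proof}

\subsection{Products of homogeneous elements}
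Let $\om,\om'\in\cF_\ga$ with $\ga=(r,s,\ep,\eta)$. By Lemma \ref{lem:conv} we have $\om'^*\om=\sum_nc_nh^s_n$ with $\sum_n|c_n|<\infty$. Put
\[
[\om,\om'](x)=\sum_{n\in\Z}c_n\phi^s_n(x).
\]
This is an entire function. Indeed, for $n\to-\infty$ the $\phi^s_n$ are locally uniformly bounded. For $n\to+\infty$ they grow at most exponentially by Lemma \ref{lem:phi}(ii), whereas $c_n$ has Gaussian decay by Lemma \ref{lem:a}(ii). The restriction of $[\om,\om']$ to $Y_s$ is the Gelfand transform of $\om'^*\om$.

Let $G_{r,s}(x)$ be the product of the factors $x_j+x$ over all $j\not\equiv s\bmod 2$ lying strictly between $r$ and $s$. In particular $G_{s,s}=1$. Define
\begin{equation}\label{eq:w}
\begin{aligned}
w^{++}_{r,s}(x)&=G_{r,s}(x),&\qquad w^{+-}_{r,s}(x)&=H_s(-x)H_r(x),\\
w^{--}_{r,s}(x)&=\Theta_s(x)G_{r,-s}(x),&w^{-+}_{r,s}(x)&=H_{-s}(-x)H_{-r}(x).
\end{aligned}
\end{equation}
We have $N^{++}_{s,s}(x)=\Theta_s(x)\Theta_s(-x)$, and $H_r(-x)/H_s(-x)\doteq G_{r,s}(x)$ for $r\le s$. Cancelling factors in each of the four cases gives
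\begin{equation}\label{eq:ratio}
w_\ga(x)\doteq N^{++}_{s,s}(x)/N_\ga(\ep\eta x).
\end{equation}

\begin{prop}\label{prop:gram}
For each type $\ga$ there is a linear map $\om\mapsto\tilde\om$ from $\cF_\ga$ to a space of entire functions without common zero such that
\begin{equation}\label{eq:gram}
[\om,\om'](x)=\tilde\om(x)\,\overline{\tilde\om'(x)}\,w_\ga(x),\qquad x\in\R .
\end{equation}
For a ground element, $\tilde\om$ is a non-zero constant. Moreover $\tilde h^k_n=\phi^k_n$.
\end{prop}

\begin{proof}
Put $h=h^s_0$ and $\phi=\phi^s_0$. Let $f$ be a real bounded Borel function vanishing outside $(-1,1)$. By \eqref{eq:cov},
\[
\la(\om)f(\Om)\xi(h)=\hat\Lambda\bigl(\la(\om)\,(f\phi)(\Om)\bigr)=(f\phi)(\ep\eta\,\Om)\,\xi(\om).
\]
Take the inner product with the same expression for $\om'$. We obtain
\[
\bigl\langle(f^2[\om,\om'])(\Om)\,\xi(h),\xi(h)\bigr\rangle=\bigl\langle(f\phi)^2(\ep\eta\,\Om)\,\xi(\om),\xi(\om')\bigr\rangle .
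\]
Evaluate both sides by \eqref{eq:spec}. The measure $(e^{2i\theta},e^{-2i\theta};q^2)_\infty\,d\theta$ is invariant under $\theta\mapsto\pi-\theta$, the function $f$ is arbitrary, and $\phi$ has isolated zeros. Hence, on $(-1,1)$,
\[
|c_s|^2\,\frac{[\om,\om'](x)}{N^{++}_{s,s}(x)}=\frac{g_\om(\ep\eta x)\overline{g_{\om'}(\ep\eta x)}}{N_\ga(\ep\eta x)} .
\]
By \eqref{eq:ratio} this is \eqref{eq:gram} on $(-1,1)$, with $\tilde\om(x)$ a fixed constant multiple of $g_\om(\ep\eta x)$. For the diagonal type the constant can be taken to be $1/c_s$. Both sides of \eqref{eq:gram} are real analytic, so the identity holds on $\R$.
\end{proof}

\subsection{Positivity}

\begin{lemma}\label{lem:pos}
A real number $x$ belongs to $X_s$ if and only if $w^{\ep\eta}_{r,s}(x)\ge0$ for all $r\equiv s \bmod 2$ and all $\ep,\eta$.
\end{lemma}

\begin{proof}
If $|x|<\beta_s$, all factors in \eqref{eq:w} are positive. So let $y\ge\beta_s$. Then $H_r(-y)>0$ and $G_{r,\pm s}(y)>0$ for all $r$.

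Suppose first that $y\notin\{x_j\mid j\in J_s\}$. Let $j\in J_s$ be maximal with $x_j<y$. Then $H_{j-1}(y)$ has exactly one negative factor, so $w^{+-}_{j-1,s}(y)<0$. Further, none of the numbers $x_i-y$ with $i\not\equiv s$ is zero, and at least one is negative. Move $r$ away from $s$ until the first negative one has been included. Then $G_{r,s}(-y)<0$. So both $y$ and $-y$ are excluded.

Now let $y=x_j$ with $j\in J_s$. Then $H_r(y)>0$ for $r>j$ and $H_r(y)=0$ for $r<j$. So all inequalities hold at $y$. At $-y$ they reduce to $G_{r,s}(-y)\ge0$ and $G_{r,-s}(-y)\ge0$ for all $r$. The factor $x_i-x_j$ is negative exactly when $|i|<j$, and it is zero when $|i|=j$.

If $|s|>j$, or if $(s,j)=(0,1)$, a string of indices starting next to $\pm s$ meets a zero factor before it meets a negative one. So the inequalities hold. In the remaining case, one of $i=s\pm1$ satisfies $|i|<j$, and the corresponding $G_{s\pm2,s}(-y)=x_i-x_j$ is negative. This is exactly the description \eqref{eq:X}.
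\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diag}]
It remains to show that $Y_k=X_k$. The elements $\om^*\om$ are positive in $A_u$. So Proposition \ref{prop:gram} and Lemma \ref{lem:pos} give $Y_k\subset X_k$.

Conversely, let $x\in X_k$. If $|x|>\beta_k$, then $x$ is isolated in $X_k$ and lies in $X_k^{\rm red}$. Hence $x\in Y_k$ by Lemma \ref{lem:cov}.

If $|x|\le\beta_k$, the sequence $\phi^k_n(x)$ is bounded by Lemma \ref{lem:phi}(iii). So the weighted shift
\[
F=\sum_n\phi^k_n(x)\,\Phi(0,q^{n+k},q^n)^*
\]
belongs to $M$. The bounded functional $\psi(\om)=\om(F)$ on $M_*$ sends $h^k_n$ to $\phi^k_n(x)$ and kills all other $\om_{mpt}$.

Let $\om=\sum_\ga\om_\ga\in\cF$. By Lemma \ref{lem:conv}, $\psi(\om_{\ga'}^*\om_\ga)$ vanishes unless $\ga=\ga'$ and the second weight of $\ga$ is $k$. Therefore
\[
\psi(\om^*\om)=\sum_{\ga=(r,k,\ep,\eta)}|\tilde\om_\ga(x)|^2\,w_\ga(x)\ \geq\ |\psi(\om)|^2 ,
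\]
because all terms are non-negative and the term $\ga=(k,k,+,+)$ equals $|\psi(\om)|^2$. Also $\psi(\om^*)=\overline{\psi(\om)}$. By Lemma \ref{lem:conv}(ii), both relations hold on all of $M_*^\sharp$.

Thus $\psi$ extends to a state on the unitization of this Banach $*$-algebra, and so it is continuous for the norm of $A_u$. Its restriction to $C_k$ is non-zero, and it is multiplicative by \eqref{eq:gram}. Hence $x\in Y_k$.
\end{proof}

\section{Unitary corepresentations}\label{sec:pfdual}

\subsection{Reduction to the weights $0$ and $1$}
Let $\pi$ be an irreducible representation of $A_u$ on $\cL$. By \eqref{eq:cov}, the operator $|\Om_\pi|$ commutes with $\pi(A_u)$, so it is a scalar $y\ge0$. Since $r\equiv s\bmod 2$ for every type, all weights of $\pi$ have the same parity. Let $k\in\{0,1\}$ be that parity. Write $\cL(s,x)$ for the $x$-eigenspace of $\Om_\pi$ in $\cL_s$. Then $\cL$ is the orthogonal sum of the spaces $\cL(s,x)$ with $x\in X_s$ and $|x|=y$.

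\begin{lemma}\label{lem:dim}
Let $s\equiv k\bmod2$. If $x>-\beta_k$, then $\dim\cL(s,x)=\dim\cL(k,x)$. If $j\in J_k$ and $|s|>j$, then $\dim\cL(s,-x_j)=\dim\cL(k,x_j)$. In particular $\cL_k\ne0$.
\end{lemma}

\begin{proof}
Suppose that $w^{\ep\eta}_{r,s}(x)>0$, and choose $\om\in\cF^{\ep\eta}_{r,s}$ with $\tilde\om(x)\ne0$. By \eqref{eq:cov} and \eqref{eq:gram}, $\pi(\om)$ maps $\cL(s,x)$ into $\cL(r,\ep\eta x)$ and is a non-zero multiple of an isometry there. By \eqref{eq:w} we have $w^{\ep\eta}_{s,r}(\ep\eta x)\doteq w^{\ep\eta}_{r,s}(x)$. So there is also an isometry in the other direction, and the dimensions agree.

Now use $w^{++}_{k,s}(x)>0$ for $x>-\beta_k$. Use $w^{+-}_{k,s}(-x_j)>0$ for $s>j$, and $w^{-+}_{k,s}(-x_j)>0$ for $s<-j$. These cases cover all pairs $(s,x)$ with $x\in X_s$, apart from $(0,-x_1)$, which already has weight $0$.
\end{proof}

Consequently $P_0+P_1$ is a full projection. Restriction to $\cL_k$ is therefore a bijection between the classes of irreducible representations of $A_u$ of parity $k$ and the classes of irreducible representations of the corner $P_kA_uP_k$.

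\subsection{The two corners}
Fix $k\in\{0,1\}$. The ground elements of $\cF^{+-}_{k,k}$, $\cF^{-+}_{k,k}$ and $\cF^{--}_{k,k}$ are
\[
\om_{0,-q,q^{1-k}},\qquad\om_{0,q^{1+k},-q},\qquad\om_{0,-q^{1+k},-q}.
\]
By Lemma \ref{lem:conv}(ii) they become self-adjoint when multiplied by $i$, $i$ and $i^k$ respectively. By Proposition \ref{prop:gram} we can rescale these self-adjoint elements by positive constants to obtain $\sa,\sB,\sC$ such that, in $C_0(X_k)$,
\begin{equation}\label{eq:squares}
\sa^2=H_k(x)H_k(-x),\qquad\sB^2=H_{-k}(x)H_{-k}(-x),\qquad\sC^2=\Theta_k(x)(1+x)^k .
\end{equation}
In every representation, $\sa$ and $\sB$ anticommute with $\Om_\pi$, and $\sC$ commutes with it.

By \eqref{eq:Om0}, each of the three spaces is obtained from its ground element by applying polynomials in $\Om_0$. So by \eqref{eq:cov}, the action of the corner on $\cL_k$ is determined by $\Om_\pi$, $\pi(\sa)$, $\pi(\sB)$ and $\pi(\sC)$.

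\begin{lemma}\label{lem:signs}
We have $\sB\sa=(-1)^k\sa\sB$. After replacing $\sB$ by $-\sB$ if necessary, the element $i^{-k}\sa\sB\sC\in C_0(X_k)$ is strictly positive on $(-\beta_k,\beta_k)$.
\end{lemma}

\begin{proof}
By \eqref{eq:prod}, $\sa\sB$ is a series with real coefficients in functionals $\om_{0uv}$ with $u,v<0$ and $\chi(u/v)=k$. Each of these satisfies $\om_{0uv}^*=(-1)^k\om_{0uv}$. Hence $\sB\sa=(\sa\sB)^*=(-1)^k\sa\sB$.

Similarly, $i^{-k}\sa\sB\sC$ is a real series in the $h^k_n$, and so it is a real continuous function on $X_k$. Its square is the product of the three functions in \eqref{eq:squares}. That product has no zero in the interval $(-\beta_k,\beta_k)$.
\end{proof}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. We write $|\sa|,|\sB|,|\sC|$ for the square roots of the functions \eqref{eq:squares}, evaluated at the matrix $y\sigma_3$. Consider the following assignments of matrices to $(\Om_\pi,\sa,\sB,\sC)$:
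\begin{equation}\label{eq:rho}
\begin{aligned}
\rho^\pm_y&\colon\ \bigl(y\sigma_3,\ |\sa|\sigma_1,\ \pm|\sB|\sigma_1,\ \pm|\sC|\bigr),&&k=0,\quad 0\le y\le x_1,\\
\rho_y&\colon\ \bigl(y\sigma_3,\ |\sa|\sigma_1,\ |\sB|\sigma_2,\ |\sC|\sigma_3\bigr),&&k=1,\quad -1\le y\le1 .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
\emph{Completeness.} Let $\pi$ be irreducible of parity $k$, with $|\Om_\pi|=y$. We work on $\cL_k$ and suppress $\pi$.

Suppose first that $y<\beta_k$. Then $\sa,\sB,\sC$ are invertible. Their phases $\su,\sv,\sz$ are self-adjoint unitaries, and Lemma \ref{lem:signs} gives
\[
\sv\su=(-1)^k\su\sv,\qquad\sz=i^k\sv\su .
\]
There are three cases.
\begin{itemize}
\item Let $k=0$ and $y>0$. Then $\sz$ is central, so $\sz=\delta=\pm1$ and $\sv=\delta\su$. The operators $\Om_\pi/y$ and $\su$ are anticommuting self-adjoint unitaries which act irreducibly. So we get $\rho^\delta_y$. This is the entry $U^\delta_y$.
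\item Let $k=0$ and $y=0$. Then $\sz=\delta$ and $\su=\delta'$ are both scalars. This is $U_0^{\delta,\delta'}$.
\item Let $k=1$. Then $\sz$ anticommutes with $\su$. So $\sz\Om_\pi$ is central, and it is a scalar $y'=\pm y$. We get $\rho_{y'}$. This is $V_{y'}$.
\end{itemize}
Otherwise $y=x_j$ for some $j\in J_k$, by \eqref{eq:X}. We now use \eqref{eq:squares}.
\begin{itemize}
\item Let $j=0$. Then $\sB=\sC=0$, whereas $\sa$ is invertible and anticommutes with $\Om_\pi$. We get $\rho_1$, which is equivalent to $\rho_{-1}$. This is $D_0$.
\item Let $j=1$. Then $\sa=\sB=0$, so $\cL_0$ is one-dimensional. If $\Om_\pi=x_1$, then $\sC=0$, and this is $D_1$. If $\Om_\pi=-x_1$, then $\sC=\pm H_0(-x_1)\neq0$, which gives two possibilities.
\item Let $j\ge2$. Then $-x_j\notin X_k$, so $\Om_\pi=x_j$ and $\sa=\sB=\sC=0$. This is $D_j$.
\end{itemize}
These possibilities are pairwise inequivalent. Lemma \ref{lem:dim} gives their eigenvalues in all other weights, as listed in the table. Only the two with $\cL_0=\cL(0,-x_1)$ are finite-dimensional, so they are the corepresentations $1$ and $e$. Since $\om_{0,-q,-q}(1)=1$, the plus sign belongs to $1$.

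\emph{Existence.} By Proposition \ref{prop:diag}, each $x\in X_k$ defines a character of $C_k$. It extends to a pure state of $A_u$. So $x$ is an eigenvalue in weight $k$ for some irreducible $U$.

The corepresentations $(e\ot1)U$ and $U(e\ot1)$ are also irreducible. They arise from $U$ by multiplying the action of $\cF^{\ep\eta}_{r,s}$ by $\ep$ and by $\eta$ respectively. Hence they have the same Casimir operator, while $(\sa,\sB,\sC)$ becomes $(\sa,-\sB,-\sC)$ and $(-\sa,\sB,-\sC)$ respectively. In the case list above, these twists act transitively on the possibilities with a given eigenvalue $x$ in weight $k$. So every possibility occurs.

\emph{Temperedness.} By Lemma \ref{lem:cov}, the image of $C_k$ in $A_r$ has spectrum $X_k^{\rm red}$. Therefore $1$, $e$ and the $U_y^\pm$ with $y>1$ are not tempered. Conversely, extending characters to pure states of $A_r$ shows that each $x\in X^{\rm red}_k$ occurs in a tempered irreducible corepresentation.

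The twists preserve temperedness. Indeed, $\la(\cF^{\ep\eta}_{r,s})$ maps $\cK^{\ep'\eta'}_{s,l}$ into $\cK^{\ep\ep',\eta\eta'}_{r,l}$; see \cite[Lemma 7.1]{GKK}. So for $U=W$ the twists are implemented by the unitaries acting as $\ep$, respectively $\eta$, on $\cK^{\ep\eta}_{r,s}$. By transitivity, all remaining entries are tempered.
\end{proof}

\section{The structure of the dual C$^*$-algebras}\label{sec:pfcstar}

\begin{proof}[Proof of Theorem \ref{thm:cstar}]
By Section \ref{sec:pfdual}, the assignments \eqref{eq:rho} are representations of the corners on the closed parameter intervals. At the end points they correspond to
\[
\begin{gathered}
\rho_0^\pm\leftrightarrow U_0^{\pm,+}\oplus U_0^{\pm,-},\qquad \rho_{\pm1}\leftrightarrow D_0,\\
\rho^+_{x_1}\leftrightarrow D_1\oplus1,\qquad\rho^-_{x_1}\leftrightarrow D_1\oplus e .
\end{gathered}
\]
They depend continuously on $y$. For elements of $\cF^{\ep\eta}_{k,k}$ this is clear from \eqref{eq:rho} and \eqref{eq:cov}, and it follows for the whole corner by density. So we have $*$-homomorphisms $\rho^\pm\colon P_0A_uP_0\to C([0,x_1],M_2(\C))$ and $\rho\colon P_1A_uP_1\to C([-1,1],M_2(\C))$.

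Consider the Hilbert $C([0,x_1])$-modules
\[
\cX^\pm=A_uP_0\ot_{\rho^\pm}C([0,x_1],\C^2).
\]
The projection $P_0$ is full in the even part of $A_u$. So $A_u$ acts on $A_uP_0$, and hence on $\cX^\pm$, by compact operators. The fibre at $y$ carries the representation induced from $\rho^\pm_y$.

By Theorem \ref{thm:dual}, all fibres of $P_s\cX^\pm$ have dimension two for every even $s$, including the fibres at the end points. So each $P_s\cX^\pm$ is the module of sections of a vector bundle over an interval, and such a bundle is trivial. Hence $\cX^\pm\cong C([0,x_1],\ell^2(\N))$.

The unitary group of $\ell^2(\N)$ is path connected in norm. We may therefore prescribe the trivializations at both end points. We choose them so that $Q$ and $R$ give the decompositions above, and so that the two copies of $D_1$ coincide. This gives a $*$-homomorphism $A_u\to\cE$.

The same construction for $\rho$ gives a $*$-homomorphism $A_u\to C([-1,1],\K)$. Both end points carry $D_0$, so we can arrange that the values there agree. The target then becomes $C(\T,\K)$.

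Each $D_j$ takes values in $\K$, because its weight spaces are finite-dimensional. For $\om\in\cF^{\ep\eta}_{r,s}$ we have $\om^*\om\in C_0(X_s)$, so $\|\pi_{D_j}(\om)\|\to0$ as $j\to\infty$. Altogether we obtain a $*$-homomorphism
\[
A_u\longrightarrow B=\cE\oplus C(\T,\K)\oplus\bigoplus_{j\geq2}\K .
\]
It is injective, since every irreducible representation of $A_u$ factors through it.

The algebra $B$ is liminal, and its irreducible representations are the irreducible constituents of the point evaluations. By Theorem \ref{thm:dual}, they remain irreducible and pairwise inequivalent on $A_u$. A C$^*$-subalgebra of a liminal algebra with this property is the whole algebra \cite[\S11.1]{Dix}. Hence $A_u\cong B$.

Finally, the kernel of $\la$ is the common kernel of the tempered irreducible representations. By Theorem \ref{thm:dual} it consists of the pairs $(f_+,f_-)\in\cE$ that vanish on $[0,1]$ and satisfy $(1-R)f_\pm(x_1)=0$. This gives the description of $A_r$ and of $\la$.
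\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
We have just seen that $\ker\la=I\oplus I$, where
\[
I=\{f\in C_0((1,x_1],\K)\mid f(x_1)\in\C R\}.
\]
The constant function $R$ is a full projection in the multiplier algebra of $I$, and $RIR\cong C_0((1,x_1])$ is contractible. So $I$ is $KK$-equivalent to zero. The algebra $A_r$ is separable and nuclear, so the extension is semisplit. The six-term exact sequences \cite[\S19.5]{Bl} now show that $\la$ is a $KK$-equivalence.

Evaluation at $0$ is a homotopy equivalence $\cD\to\K\oplus\K$. Moreover $K_1(C(\T,\K))\cong\Z$, and evaluation at any point gives $K_0(C(\T,\K))\cong\Z$. The $K$-groups now follow from Theorem \ref{thm:cstar}.
\end{proof}

\appendix
\section{Special functions}

\subsection{The functions $a_p$}
Let $p,x,y\in I_q$. Then $a_p(x,y)=0$ unless $\sgn(p)=\sgn(xy)$, and in that case
\begin{multline*}
a_p(x,y)=\frac{s(x,y)(-1)^{\chi(p)}(-\sgn y)^{\chi(x)}\,|y|\,\nu(py/x)}{\sqrt2\,q\,(q^2,-q^2;q^2)_\infty}
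\sqrt{\frac{(-\kappa(p),-\kappa(y);q^2)_\infty}{(-\kappa(x);q^2)_\infty}}\\
\times\Psi\bigl(-q^2/\kappa(y);\,q^2\kappa(x/y);\,q^2\kappa(x/p)\bigr).
\end{multline*}
Here $s(x,y)=-1$ if $x>0>y$, and $s(x,y)=1$ otherwise. Further $\nu(t)=q^{(\chi(t)-1)(\chi(t)-2)/2}$, and $\Psi$ is the entire function
\[
\Psi(a;b;z)=\sum_{n\ge0}\frac{(a;q^2)_n(bq^{2n};q^2)_\infty}{(q^2;q^2)_n}(-1)^nq^{n(n-1)}z^n .
\]
By \cite[Props.~3.3, 3.5]{KK},
\begin{gather}
\sum_{p\in I_q}a_p(x,y)^2=1,\label{eq:orth}\\
a_p(x,y)=\sgn(p)^{\chi(p)}\varsigma(x,y)\,a_p(y,x),\qquad|a_p(x,y)|=|x/p|\,|a_x(p,y)|.\label{eq:sym}
\end{gather}

\begin{lemma}\label{lem:a}
\begin{enumerate}
\item[(i)] For $p\in I_q$ we have $a_p(p,q^{-N})\to1$ as $N\to\infty$.
\item[(ii)] For $x,y\in I_q$ there is a constant $C$ such that $|a_{\pm q^n}(x,y)|\le C^nq^{n^2/2}$ for all $n\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $y=q^{-N}$ we have $y\nu(y)=q^{1+N(N+1)/2}$ and
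\[
(-y^2;q^2)_\infty=2q^{-N(N+1)}(-q^2;q^2)_N(-q^2;q^2)_\infty .
\]
The last factor of $a_p(p,y)$ tends to $\Psi(0;0;q^2)=(q^2;q^2)_\infty$, by Euler's formula. The constants cancel.

(ii) By \eqref{eq:sym} it suffices to estimate $a_x(\pm q^n,y)$. As $n\to\infty$, all its factors stay bounded except possibly $\nu(\pm q^{-n}xy)$, and this factor has the stated decay.
\end{proof}

\subsection{Little $q$-Jacobi functions}
Fix $k\in\Z$ and put $\alpha_n=\alpha(q^{n+k},q^n)$. On the $h^k_n$, formula \eqref{eq:Om0} corresponds to the recurrence
\begin{equation}\label{eq:rec}
2x\,u_n=-q^{-1}\alpha_nu_{n+1}+2q^{2n+k-1}u_n-q\,\alpha_{n-1}u_{n-1}.
\end{equation}
For $x=\frac12(z+z^{-1})$ and $n\le0$ put
\begin{equation}\label{eq:phi}
\phi^k_n(x)=\sqrt{\frac{(-q^{2-2n};q^2)_\infty}{(-q^{2-2n-2k};q^2)_\infty}}\ \,
{}_2\varphi_1\Bigl(\genfrac{}{}{0pt}{}{-q^{1-k}z,\ -q^{1-k}/z}{q^2};q^2,-q^{2-2n}\Bigr).
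\end{equation}
This solves \eqref{eq:rec}, by the $q$-hypergeometric difference equation; see \cite[App.~B.5]{GKK}. We extend it to all $n\in\Z$ by \eqref{eq:rec}. Each $\phi^k_n$ is an entire function of $x$, and it is real on $\R$. The series shows that $\phi^k_n\to1$ locally uniformly as $n\to-\infty$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item[(i)] The sequence $\phi^k_n(x)$ is the only solution of \eqref{eq:rec} that tends to $1$ as $n\to-\infty$.
\item[(ii)] As $n\to+\infty$, the sequence $\phi^k_n(x)$ grows at most exponentially, locally uniformly in $x\in\C$.
\item[(iii)] If $x\in[-x_1,x_1]$, then $\sup_{n\in\Z}|\phi^k_n(x)|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For two solutions $u,u'$, the Wronskian $q^{-2n}\alpha_n(u_{n+1}u'_n-u_nu'_{n+1})$ is independent of $n$. As $n\to-\infty$ we have $q^{-2n}\alpha_n\to q^k$. If both solutions tend to $1$, the Wronskian is therefore zero, and $u=u'$.

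(ii), (iii) As $n\to+\infty$, the transfer matrices of \eqref{eq:rec} equal $T+O(q^{2n})$, locally uniformly in $x$. Here $T$ is the transfer matrix of $u_{n+1}=-2qxu_n-q^2u_{n-1}$. This proves (ii).

The eigenvalues of $T$ are $-qz^{\pm1}$. For $x\in[-x_1,x_1]$ they lie in the closed unit disc, and an eigenvalue on the unit circle is simple. So $T$ is a contraction for a suitable norm on $\C^2$. Since the errors are summable, the products of the transfer matrices are bounded. This proves (iii).
\end{proof}

\end{document}
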